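# Polarized open charm hadroproduction and the intrinsic charm transversity of the proton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for intrinsic charm (IC) in hadroproduction look for a deviation from a nonzero radiative baseline and take the shape of the signal from models or fits. We propose the transverse spin transfer in $p^\uparrow p\to\Lambda_c^\uparrow X$. At leading twist and for massless light quarks, its radiative baseline vanishes to all orders in $\alpha_s$ and in $m^2/p_T^2$, where $m$ is the charm mass. We then derive the signal from QCD. The charm transversity distribution starts at order $1/m$, one power earlier than unpolarized IC, and at this order it receives only genuine three-parton contributions. We obtain the complete one-loop coefficients for all moments in closed form. In particular, $\int_0^1dx\,x(\delta c+\delta\bar c)=\frac{\alpha_s}{6\pi}\frac Mm\sum_q d_2^{(q)}$, where $M$ is the proton mass and $d_2^{(q)}$ is the twist-three matrix element of polarized deep-inelastic scattering.

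## I. Introduction

The charm content of the proton is under active study at hadron machines. The LHCb Collaboration has measured forward $Z$ plus charm production and charm asymmetries in fixed-target collisions [1], and recently the polarization of $\Lambda_c$ baryons in $p$Ne collisions [2]. The STAR Collaboration has measured the transverse spin transfer from protons to $\Lambda$ hyperons [3], and a polarized target is proposed for LHCb [4].

Kniehl, Kramer, Schienbein, and Spiesberger [5] showed that charmed-hadron spectra are sensitive to intrinsic charm (IC) [6]. They used the general-mass variable-flavor-number scheme (GM-VFNS) at next-to-leading order (NLO) with six model parton distribution functions (PDFs) [7], and found enhancements of up to a factor of about 3 at $\sqrt s=200$ GeV. Such an enhancement is defined relative to a zero-IC prediction, which depends on the gluon PDF, the fragmentation functions (FFs), the charm mass $m$, and the scales.

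Later work has reduced this dependence without removing it. The NNPDF Collaboration subtracts radiative charm from a fitted PDF and finds $3\sigma$ evidence for IC [8], while the CTEQ-TEA group considers the question open [9]. The cleanest signal proposed so far is $c-\bar c$, for which there is an indication slightly below $2\sigma$ [10]. It too has a perturbative baseline, generated by three-loop evolution and matching [11] and, in hadroproduction, by the NLO hard scattering [12].

The signal is also poorly known. In QCD, IC is identified with the power corrections in the heavy-mass expansion [13]. These have been calculated for a few local operators. The intrinsic helicity and momentum fraction are of order $1/m^2$, and the tensor charge is of order $1/m^3$ [14,15]. The extension to the full towers of twist-two operators was proposed in Ref. [16]. To our knowledge, the $x$ dependence has been derived only in models and in two-dimensional QCD [17].

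In this paper, we address both problems using the charm transversity PDF $\delta c$. We start from the known facts that transversity does not mix with gluons [18] and that its heavy-flavor matching is purely non-singlet [19]; see also Ref. [20] for transverse-momentum-dependent heavy-quark PDFs. We turn these facts into a hadroproduction test whose radiative baseline is zero at every order. Our central new result is the leading nonvanishing term of $\delta c$, given for all moments in Eq. (4).

We rely on two standard tools: leading-twist collinear factorization [21], and the large-mass expansion of local operators into three-flavor operators with perturbative coefficients [22]. The $u$, $d$, and $s$ quarks are taken to be massless.

The paper is organized as follows. Section II introduces the polarized FFs. Section III derives the charm transversity PDF. Section IV applies the results to $\Lambda_c$ production, and Section V concludes.

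## II. Fragmentation functions for polarized charmed baryons

Let $D_k$ be the FF for $k\to\Lambda_c$, and let $\delta D_k$ be its transversity counterpart. A spin-1/2 hadron has neither a gluon transversity FF nor a gluon transversity PDF, since these require a helicity flip by two units [18]. In the heavy-quark limit, the light constituents of the $\Lambda_c$ have spin zero. The baryon therefore retains the charm polarization, apart from a dilution by $\Sigma_c^{(*)}$ decays, and $\delta D_c/D_c$ is of order one [23].

We shall use chirality conservation in the following familiar form.

*Trace rule. A cut or uncut diagram vanishes if a closed massless quark line contains exactly one transversity projector.*

Along such a line, vertices alternate with propagators, cut propagators, or projectors. Each of these supplies an odd number of Dirac matrices, except for the transversity projector $p^\mu\sigma_{\mu\nu}$, which supplies two. The total is odd, so the trace is zero. This holds in dimensional regularization, for counterterm diagrams, and for arbitrary masses on the other lines.

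It follows that evolution never connects the transversity of different flavors. If the light-quark FFs vanish at the starting scale, as in Ref. [5], then

$$
\delta D_q=\delta D_{\bar q}=0\qquad(q=u,d,s)\tag{1}
$$

at all scales.

At leading power in $\Lambda_{\rm QCD}/m$, Eq. (1) does not require this ansatz. There, the FF is a perturbative FF for producing a charm quark, convoluted with a heavy-quark matrix element [24]. For a transversely polarized light parent, the perturbative factor vanishes by the trace rule.

## III. Transversity PDFs with intrinsic charm

We write $\nabla_\mu=\partial_\mu+A_\mu$ with $A_\mu=-igA^a_\mu t^a$, and $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]=-igG_{\mu\nu}$. Let $n$ be a null vector with $n\cdot P=1$, let $z=\lambda n$, and let $\nu$ be a transverse index. A vector used as an index denotes contraction, and straight Wilson lines are understood. The PDF is defined by

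$$
O_\nu(z)=\bar c(0)\sigma_{z\nu}c(z),\qquad
\langle O_\nu(z)\rangle=2\lambda\,\tilde s_\nu\int_{-1}^1dx\,e^{-i\lambda x}\,\delta c(x),\tag{2}
$$

with $\delta c(-x)=-\delta\bar c(x)$. The transverse unit vector $\tilde s$ is orthogonal to the proton spin. It is oriented so that a free quark has transversity $\delta(1-x)$. The symbol $\simeq$ means equality up to total derivatives and equations of motion, neither of which affects forward matrix elements.

### A. Structure of the heavy-mass expansion

The $N$th moment of $\delta c$ is given by $O_N=\bar c\,\sigma_{n\nu}(in\cdot\nabla)^{N-1}c$. We claim that, to all orders in $\alpha_s$,

$$
O_N\simeq\frac1m\sum_k C_{Nk}\Big(\alpha_s,\ln\frac{\mu^2}{m^2}\Big)R_{Nk}+\mathcal O(m^{-3}),\tag{3}
$$

where the $R_{Nk}$ are chiral-even twist-three operators of the types $\bar qGq$ and $GGG$. The proof has three steps.

1. The charm trace containing $\sigma_{n\nu}$ needs an odd number of mass factors from the propagator numerators. Every other charm trace needs an even number. Hence only odd powers of $m$ occur, as noted for $N=1$ in Ref. [16].

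2. By dimensional analysis and boost invariance, the operator multiplying $m^{-k}$ has collinear twist $2+k$. A gauge-invariant operator other than the identity has collinear twist at least two. Since $k$ is odd, the expansion starts at $k=1$. An open massless quark line carries an odd number of Dirac matrices, so the quark operators are chiral even.

3. Up to total derivatives and equations of motion, operators of collinear twist three are spanned by two classes [25]. One consists of products of three leading light-cone fields. The other consists of subleading Lorentz components of twist-two operators, the Wandzura–Wilczek terms. Both $O_N$ and the three-field operators of helicity $\pm1$ lie in Lorentz representations $(j_1,j_2)$ with $|j_1-j_2|=1$. Chiral-even twist-two operators have $|j_1-j_2|=0$, or 2 for gluon helicity flip. The matching is Lorentz covariant, so Schur's lemma excludes the second class.

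Thus $\delta c$ has no radiative part at any matching scale. Nor does it contain a kinematic term proportional to $M/m$ times a helicity PDF. Its leading term measures a multiparton correlation and is intrinsic in the sense of Refs. [13–15].

### B. One-loop coefficients

Put $G_\alpha(t)=z^\mu G_{\mu\alpha}(tz)$ and define

$$
\begin{aligned}
\mathcal Q(\sigma,\tau)&=\sum_{q=u,d,s}\bar q(\sigma z)\,\gamma_z\,gG_\nu(\tau)\,q(\sigma z),\\
\mathcal F(\sigma,\rho;\tau)&=gf^{abc}\,G^{a\alpha}(\sigma)G^b_\alpha(\rho)G^c_\nu(\tau),\\
\mathcal D(\sigma,\rho;\tau)&=-igd^{abc}\,G^{a\alpha}(\sigma)G^b_\alpha(\rho)G^c_\nu(\tau).
\end{aligned}
$$

For ordered points $u_1<u_2<u_3$, let $a=u_2-u_1$, $b=u_3-u_2$, and $w=1-(u_3-u_1)$. We abbreviate

$$
\mathcal F_1=\mathcal F(u_3,u_2;u_1),\quad
\mathcal F_2=\mathcal F(u_3,u_1;u_2),\quad
\mathcal F_3=\mathcal F(u_2,u_1;u_3),
$$

and similarly for $\mathcal D_i$. Their forward matrix elements depend on the points only through $a$ and $b$. The result is

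$$
\boxed{\begin{aligned}
O_\nu(z)\simeq{}&-\frac{i\alpha_s}{12\pi m}\bigg\{2\int_0^1du\,(1-u)^2(1+2u)\big[\mathcal Q(0,u)+\mathcal Q(u,0)\big]\\
&+\int_0^1da\int_0^{1-a}db\;w^2\Big[\sum_{i=1}^3\big((3-w)\mathcal F_i+w\mathcal D_i\big)\\
&\qquad\qquad+3a(\mathcal F_1+\mathcal D_1)+3b(\mathcal F_3+\mathcal D_3)\Big]\bigg\}.
\end{aligned}}\tag{4}
$$

It holds moment by moment at $\mu\sim m$, up to higher orders in $\alpha_s$ and terms of order $m^{-3}$. We derive it by combining the Schwinger–DeWitt expansion [26] with the light-ray operator technique of Balitsky and Braun [25].

**Reduction to a heat-kernel coefficient.** Let $\gamma_{\mu\nu}=-i\sigma_{\mu\nu}$ and

$$
H=(\gamma\cdot\nabla)^2=\nabla^2+E,\qquad E=\tfrac12\gamma^{\mu\nu}F_{\mu\nu}.
$$

The charm propagator in a gluon background is $-i(i\gamma\cdot\nabla+m)(H+m^2)^{-1}$. Only the mass term in its numerator survives the trace with $\sigma_{z\nu}$. In the gauge $y\cdot A(y)=0$, we therefore have

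$$
O_\nu=im\,{\rm tr}\big[\sigma_{z\nu}\langle z|(H+m^2)^{-1}|0\rangle\big],
$$

$$
\langle y|(H+m^2)^{-1}|0\rangle=\frac1{16\pi^2}\sum_kh_k(y)\int_0^\infty\frac{dT}{T^2}(-iT)^ke^{-iTm^2-iy^2/4T}.\tag{5}
$$

Here $h_0=1$ and $h_k(y)=\int_0^1dt\,t^{k-1}(Hh_{k-1})(ty)$.

The $k=0$ term has zero Dirac trace. The $k=1$ term is proportional to the color trace of a single field strength and also vanishes. The remaining terms are finite at $y^2=0$, and the $k$th contributes at order $m^{3-2k}$. Consequently,

$$
O_\nu=-\frac{{\rm tr}[\sigma_{z\nu}h_2(z)]}{16\pi^2m}+\mathcal O(m^{-3})
=-\frac{i\alpha_s}{2\pi m}Z+\mathcal O(m^{-3}),\tag{6}
$$

where $Z$ is defined by ${\rm tr}[\gamma_{z\nu}h_2]=-4\kappa Z$ with $\kappa=-g^2/2$.

**Evaluation on the light ray.** Write $F_\alpha(t)=-igG_\alpha(t)$ and $J(t)=z^\mu\nabla^\alpha F_{\mu\alpha}(tz)$. The gluon equation of motion gives $J=-ig^2t^a\sum_q\bar q\gamma_zt^aq$. The color traces are

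$$
\begin{aligned}
{\rm tr}\,J(\sigma)F_\nu(\tau)&=\kappa\,\mathcal Q(\sigma,\tau),\\
2\,{\rm tr}\,F^\alpha(\sigma)F_\alpha(\rho)F_\nu(\tau)&=\kappa\,(\mathcal D+\mathcal F)(\sigma,\rho;\tau).
\end{aligned}
$$

In our gauge, $A_\alpha(y)=\int_0^1du\,u\,y^\mu F_{\mu\alpha}(uy)$. With $V=\partial\cdot A+A^2$, this implies

$$
\begin{aligned}
A_\alpha(tz)&=\frac1t\int_0^td\rho\,\rho F_\alpha(\rho),\\
V(tz)&=\frac1{t^2}\int_0^td\sigma\Big[\sigma^2J(\sigma)+2\sigma F^\alpha(\sigma)\int_0^\sigma d\rho\,\rho F_\alpha(\rho)\Big].
\end{aligned}\tag{7}
$$

Now insert $h_1(y)=\int_0^1du\,(V+E)(uy)$ into the recursion. The term $\partial^2h_1$ drops out under the trace, leaving

$$
\begin{aligned}
{\rm tr}[\gamma_{z\nu}h_2]=\int_0^1\!d\sigma\!\int_0^1\!d\tau\;{\rm tr}\,\gamma_{z\nu}\big[&V(\sigma)E(\tau)+2B(\sigma,\tau)F^\alpha(\sigma)\,\partial_\alpha E(\tau)\\
&+\theta(\sigma-\tau)E(\sigma)E(\tau)\big],
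\end{aligned}\tag{8}
$$

where $B(\sigma,\tau)=\min(\sigma,\tau)\,[1-\max(\sigma,\tau)]$.

We introduce three auxiliary two-gluon operators, with derivatives taken at fixed $z^\mu$:

$$
\begin{aligned}
\kappa X(\sigma,\tau)&={\rm tr}\,F^\alpha(\sigma)\nabla_\alpha F_\nu(\tau),\\
\kappa Y(\sigma,\tau)&={\rm tr}\,F^\alpha(\sigma)\nabla_\nu F_\alpha(\tau),\\
\kappa K(\sigma,\tau)&={\rm tr}\,F^\alpha(\sigma)F_{\alpha\nu}(\tau z).
\end{aligned}
$$

Let $\Delta(\sigma,\tau)=K(\sigma,\tau)-K(\tau,\sigma)$. The Dirac trace of $\gamma_{z\nu}E$ is $-4F_\nu$, and ${\rm tr}[\gamma_{z\nu}E(\sigma)E(\tau)]=-4\kappa\Delta(\sigma,\tau)$.

In Eq. (8), we substitute $\partial_\alpha E=\nabla_\alpha E-[A_\alpha,E]$. The commutator contributes $-2B\tau^{-1}\int_0^\tau d\rho\,\rho\,\mathcal F(\sigma,\rho;\tau)$ to the integrand of $Z$. For $\sigma<\tau$, the weight is symmetric in $\sigma$ and $\rho$ while $\mathcal F$ is antisymmetric, so this region gives zero. For $\sigma>\tau$, the weight is $-2\rho(1-\sigma)$. Using Eq. (7) for the first term of Eq. (8), we obtain

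$$
\begin{aligned}
Z={}&\int_0^1d\sigma\int_0^1d\tau\,\big[\sigma(1-\sigma)\mathcal Q+2BX+\theta(\sigma-\tau)\Delta\big](\sigma,\tau)\\
&+\int_0^1d\tau\int_0^1d\sigma\int_0^\sigma d\rho\;\rho(1-\sigma)\,(\mathcal D+\epsilon\mathcal F)(\sigma,\rho;\tau),
\end{aligned}\tag{9}
$$

where $\epsilon=-1$ for $\rho<\tau<\sigma$ and $\epsilon=1$ otherwise.

**Elimination of the two-gluon operators.** Translating two adjoint fields $U$ and $U'$ together with their Wilson lines produces a total derivative. Hence

$$
0\simeq{\rm tr}\Big\{\nabla_\beta U(\sigma)\,U'(\tau)+U(\sigma)\nabla_\beta U'(\tau)+\int_\tau^\sigma d\rho\,U(\sigma)[F_\beta(\rho),U'(\tau)]\Big\}.
$$

The choices $(U,U')=(F^\beta,F_\nu)$ and $(U,U',\beta)=(F^\alpha,F_\alpha,\nu)$ give

$$
\begin{aligned}
X(\sigma,\tau)&\simeq-\mathcal Q(\sigma,\tau)-\int_\tau^\sigma d\rho\,\mathcal F(\sigma,\rho;\tau),\\
Y(\sigma,\tau)+Y(\tau,\sigma)&\simeq\int_\tau^\sigma d\rho\,\mathcal F(\sigma,\tau;\rho).
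\end{aligned}\tag{10}
$$

The Bianchi identity reads $X=\partial_\tau K+Y$, and translation along the ray gives $(\partial_\sigma+\partial_\tau)K\simeq0$. Therefore,

$$
-\frac{\partial\Delta(u_3,u_1)}{\partial u_1}\simeq\mathcal Q(u_1,u_3)+\mathcal Q(u_3,u_1)+\int_{u_1}^{u_3}du_2\sum_i\mathcal F_i.\tag{11}
$$

Since $\Delta(u,u)=0$, an integration by parts turns the $\Delta$ term of Eq. (9) into the integral of Eq. (11) with weight $u_1$.

Only three-parton operators remain. The table lists their total weights in $Z$. Its last column is the integral over $0<u_1<w$ at fixed separations.

| Operator | Weight in $Z$ | Integrated weight |
|---|---|---|
| $\mathcal Q(u_1,u_3)$ | $u_1(1-u_1)-2u_1(1-u_3)+u_1$ | $w^2(3-2w)/3$ |
| $\mathcal Q(u_3,u_1)$ | $u_3(1-u_3)-2u_1(1-u_3)+u_1$ | $w^2(3-2w)/3$ |
| $\mathcal F_1$ | $u_2(1-u_3)-2u_1(1-u_3)+u_1$ | $w^2(3-w+3a)/6$ |
| $\mathcal F_2$ | $-u_1(1-u_3)+u_1$ | $w^2(3-w)/6$ |
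| $\mathcal F_3$ | $u_1(1-u_2)-2u_1(1-u_3)+u_1$ | $w^2(3-w+3b)/6$ |
| $\mathcal D_1$ | $u_2(1-u_3)$ | $w^2(w+3a)/6$ |
| $\mathcal D_2$ | $u_1(1-u_3)$ | $w^3/6$ |
| $\mathcal D_3$ | $u_1(1-u_2)$ | $w^2(w+3b)/6$ |

Inserting these weights into Eq. (6), with $w=1-u$ in the first two rows, proves Eq. (4).

There are three checks. First, replacing $\sigma_{z\nu}$ by 1 in Eq. (6) and using $h_2(0)=E^2/2+F_{\mu\nu}F^{\mu\nu}/12+\nabla^2E/6$ reproduces $m\bar cc=-\alpha_sG^a_{\mu\nu}G^{a\mu\nu}/(12\pi)$ [27]. Second, the integrated weights are symmetric under $a\leftrightarrow b$, $1\leftrightarrow3$, as hermiticity requires, although our gauge singles out one endpoint. Third, the tensor charge vanishes at order $1/m$, in agreement with Ref. [15].

### C. Dependence on $x$ and lowest moments

Define the even function $\Phi$ by

$$
\tfrac12\langle\mathcal Q(0,u)+\mathcal Q(u,0)\rangle=2M\lambda^2\tilde s_\nu\int_{-1}^1dy\,e^{-i\lambda uy}\,\Phi(y).\tag{12}
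$$

Up to normalization, $\Phi$ is the flavor-summed Qiu–Sterman correlator [28], integrated over the quark momentum at fixed gluon momentum fraction $y$.

In the Fourier transform of Eq. (4), the extra factor $-i\lambda$ becomes $-d/dx$. The derivative of $(1-u)^2(1+2u)$ is $-6u(1-u)$. The quark-gluon contribution for $x>0$ is thus

$$
\delta c(x)\big|_{\bar qGq}=\delta\bar c(x)\big|_{\bar qGq}
=\frac{2\alpha_s}{\pi}\frac Mm\int_x^1dy\,\frac{x(y-x)}{y^4}\,\Phi(y).\tag{13}
$$

The three-gluon contribution is the Fourier transform of the rest of Eq. (4). Since $\mathcal D=\mathcal O(\lambda^3)$ and $\mathcal F=\mathcal O(\lambda^4)$, it affects only moments with $N\ge3$. The lowest charge-odd moment that survives is

$$
\tilde s_\nu\int_0^1dx\,x^2(\delta c-\delta\bar c)=\frac{\alpha_s}{48\pi m}\big\langle gd^{abc}\,G^{a}_{n}{}^{\alpha}\,G^b_{n\alpha}G^c_{n\nu}\big\rangle.\tag{14}
$$

The second moment is fixed by $\int dy\,\Phi$, which a known equation-of-motion identity relates to $d_2$. We rederive this identity to fix the sign. Let $\pi_\mu=i\nabla_\mu$, and let the proton spin vector satisfy $S^2=-M^2$. For a quark field $\psi$,

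$$
W=\bar\psi\{\pi_n,(\gamma_1\pi_n-\gamma_n\pi_1)\gamma_5\}\psi,\qquad\langle W\rangle=2S_1d_2^{(\psi)},
$$

where $d_2^{(\psi)}=\int_{-1}^1dx\,x^2(3g_T^\psi-g_1^\psi)$ in terms of the usual quark spin distributions. This is the normalization of Ref. [29], which is twice that of many other papers.

With $\Gamma=\gamma_n\gamma_1\gamma_5=\pm\sigma_{n2}$, we have $(\gamma_1\pi_n-\gamma_n\pi_1)\gamma_5=\frac12\{\Gamma,\gamma\cdot\pi\}$. The Dirac equation then gives

$$
W\simeq\bar\psi(2m_\psi\pi_n+igG_{n2}\gamma^2)\Gamma\psi
=\pm\bar\psi(2m_\psi\sigma_{n2}\pi_n+\gamma_n\,gG_{n2})\psi.
$$

A free quark has transversity $\delta(1-x)$ and $d_2=2$, which fixes the common sign in terms of $\tilde s$. For massless quarks it follows that $\langle\bar q\gamma_ngG_{n\nu}q\rangle=2M\tilde s_\nu d_2^{(q)}$, so that $\int_{-1}^1dy\,\Phi=\sum_qd_2^{(q)}$. Integrating Eq. (13), we find

$$
\boxed{\int_0^1dx\,x\,[\delta c(x)+\delta\bar c(x)]=\frac{\alpha_s}{6\pi}\,\frac Mm\sum_{q=u,d,s}d_2^{(q)}.}\tag{15}
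$$

A nonzero flavor-singlet $d_2$ thus implies an intrinsic heavy-quark component, with calculable sign and size in the heavy-mass limit.

## IV. Predictions for $\Lambda_c$ hadroproduction

Consider prompt production, $p^\uparrow+p\to\Lambda_c^\uparrow+X$. Let $d\delta\sigma$ be the part of the cross section that is bilinear in the two transverse spins, and let $D_{TT}=d\delta\sigma/d\sigma$. At leading twist [21],

$$
d\delta\sigma=\sum_{i,j,k}\delta f_i\otimes f_j\otimes d\delta\hat\sigma_{ij\to k}\otimes\delta D_k.\tag{16}
$$

### A. Prediction without IC

There are three classes of contributions to Eq. (16).

1. If $i$ is a gluon, then $\delta f_i=0$.
2. If $i$ is a light quark or antiquark, its line needs a second transversity projector. The unpolarized hadron cannot supply one, so $k$ must be light. The term then vanishes by Eq. (1).
3. If $i=c$ or $\bar c$, then $\delta f_i$ is purely intrinsic by Eq. (3).

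No step expands the hard cross section in $m$. Hence, in the absence of IC,

$$
D_{TT}=0\quad\text{to all orders in }\alpha_s\text{ and }m^2/p_T^2.\tag{17}
$$

This holds for any light-parton PDFs, charm FFs, charm mass, and scales, both in the GM-VFNS and with three fixed flavors. Neither the spectra of Ref. [5] nor the charge asymmetry of Ref. [10] has a vanishing baseline.

Three kinds of power corrections lie outside Eq. (17).

- Higher-twist terms in the hard process fall as a power of $p_T$ at fixed $p_T/\sqrt s$. The IC signal varies only logarithmically in this limit.
- Light-quark masses allow terms of order $\alpha_s^2m_q/m$ in $\delta c$.
- Non-perturbative fragmentation may violate Eq. (1) at order $\Lambda_{\rm QCD}/m$.

The last effect has the same power of $m$ as the signal, but it can be measured separately. In semi-inclusive deep-inelastic $\Lambda_c$ production, isospin symmetry removes $\delta c$ from the proton-neutron difference. At leading order, what remains is proportional to $(\delta u-\delta d)\,\delta D_u+(\delta\bar u-\delta\bar d)\,\delta D_{\bar u}$.

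### B. Prediction with IC

For $p_T\gg m$, the signal enters at Born level through $cg\to cg$, $cq\to cq$, and $c\bar q\to c\bar q$. We take the outgoing spin axis to be the incoming one rotated through the scattering angle. All three channels then have [30]

$$
\frac{d\delta\hat\sigma}{d\hat\sigma}=\frac{-2\hat s\hat u}{\hat s^2+\hat u^2},\tag{18}
$$

which equals $4/5$ at $90^\circ$. The hard scattering thus transmits most of the polarization. NLO corrections to transverse spin transfer have recently been calculated [31].

The observable distinguishes between pictures of IC. The quark-gluon term in Eq. (13) polarizes $c$ and $\bar c$ equally. A $\bar D^0\Lambda_c^+$ meson cloud has $\delta\bar c=0$ at its starting scale, because the antiquark sits in a spinless meson. These cases can be separated by comparing $\Lambda_c^+$ with $\bar\Lambda_c^-$.

If IC is an incoherent Fock component, as in the models used in Ref. [5], a measurement also bounds its size. In that case $|\delta c|\le c_{\rm IC}$ at the starting scale. Leading-order evolution preserves this inequality, because $P_{qq}-\delta P_{qq}=C_F(1-x)\ge0$ [32]. Together with Eq. (1), $|d\delta\hat\sigma|\le d\hat\sigma$, and $|\delta D_c|\le D_c$, this gives, at leading order,

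$$
\frac{d\sigma_{\rm IC}}{d\sigma}\ge|D_{TT}|.\tag{19}
$$

Here $d\sigma_{\rm IC}$ is the yield initiated by intrinsic quarks in the polarized proton. The bound requires neither a shape for IC nor a zero-IC cross section.

Finally, we indicate the size of Eq. (15). A lattice calculation without disconnected diagrams gives $d_2^{(p)}=0.0105(68)$ and $d_2^{(n)}=-0.0009(70)$ for the charge-weighted sums [29]. The central values imply

$$
d_2^{(u)}+d_2^{(d)}=\tfrac95\big(d_2^{(p)}+d_2^{(n)}\big)\approx0.017.
$$

With $\alpha_s=0.3$ and $m=1.5$ GeV, and neglecting strangeness, Eq. (15) yields about $2\times10^{-4}$. The lattice uncertainty is of the same size, so this value is still compatible with zero. It is about 3% of the smallest IC momentum fraction, 0.57%, used in Ref. [5].

## V. Conclusions

We have shown that transverse spin transfer to $\Lambda_c$ baryons is a test of IC whose leading-twist radiative baseline vanishes to all orders, with the full charm-mass dependence retained. We have also calculated the PDF that it measures. Charm transversity starts at order $1/m$ and is then determined entirely by three-parton correlations. Equation (4) gives all its moments at one loop, extending the heavy-mass expansion of IC from a few local operators to a complete distribution. Equation (15) ties its second moment to $d_2$ without a free parameter and can be tested on the lattice by varying the heavy-quark mass.

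These results have limits. The charm quark is only moderately heavy, and we have not calculated the corrections of relative order $\alpha_s(m)$ and $\Lambda_{\rm QCD}^2/m^2$. A null measurement would not exclude unpolarized IC. Present values of $d_2$ suggest a small signal, and we have made no estimate of event rates or of the higher-twist background. Such a study for the proposed polarized target at LHCb [4] is the natural next step.
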